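\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Cb}{\overline{C}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{The Galois module $K_m(E)/p$ for cyclic $p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mod $p$ Milnor $K$-groups of a Galois extension are representations of its Galois group. For cyclic extensions of degree $p^n$ in characteristic different from $p$, the structure of $K_m/p$ has been known when $m=1$, when $n=1$, and when $p$ is odd and the extension embeds in a larger cyclic $p$-extension. We determine it for all $p$, $m$ and $n$, with no embedding hypothesis. For each $m\geq 2$, the indecomposable modules that can occur are exactly those of dimension $p^n$ or of dimension at most $2p^{n-1}$.
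\end{abstract}

\maketitle

\section{Introduction}

Galois cohomology is a basic invariant of an absolute Galois group, and it says more when it is viewed as a representation. Let $E/F$ be a cyclic extension of degree $p^n$, where $p$ is a prime and $n\geq1$, and let $G=\langle\sigma\rangle$ be its group. We write $K_mE$ for the Milnor $K$-group and $k_mE=K_mE/p$. Unless stated otherwise, $F$ contains a primitive $p$th root of unity $\xi$. Then $k_mE\cong H^m(E,\mu_p)$ by the theorem of Rost and Voevodsky.

\begin{definition}
Let $t=\sigma-1$. For $1\leq\ell\leq p^n$, the \emph{block} of size $\ell$ is the $\Fp G$-module $V_\ell=\Fp[t]/(t^\ell)$. A \emph{permutation module} is a direct sum of blocks whose sizes are powers of $p$.
\end{definition}

Every $\Fp G$-module is a direct sum of blocks, and the multiplicities are well-defined cardinals \cite[Section 2.3]{LMSS}. The problem is to express the multiplicities in $k_mE$ through the arithmetic of $E/F$, and to decide which blocks can occur. Let $H_j=\langle\sigma^{p^j}\rangle$, $G_j=G/H_j$ and $E_j=E^{H_j}$, so that $[E_j:F]=p^j$.

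\begin{definition}\label{def i}
If $\xi\in N_{E/F}E^\times$, set $i(E/F)=-\infty$. Otherwise $i(E/F)$ is the least $i\geq0$ for which some $z\in E_i^\times$ satisfies
\begin{equation}\label{eq z}
\xi\equiv N_{E_i/F}(z)^{p^{n-i-1}}\pmod{N_{E/F}E^\times}.
\end{equation}
\end{definition}

This is the invariant of \cite[Theorem 3]{MSS}. It is at most $n-1$: if $E=E_{n-1}(\alpha)$ with $\alpha^p\in E_{n-1}$, then $\sigma(\alpha)/\alpha$ lies in $E_{n-1}$ and its norm to $F$ is a primitive $p$th root of unity. By a theorem of Albert, $i(E/F)=-\infty$ exactly when $E/F$ is \emph{embeddable} in a cyclic extension of degree $p^{n+1}$.

The problem goes back to work of Borevi\v{c} and Faddeev on $k_1$ of local fields. Min\'a\v{c}, Schultz and Swallow solved it for $m=1$ over all fields \cite{MSS}, and later treated $K_1/p^s$ \cite{MSS2}. They found that $k_1E$ is a permutation module apart from at most one block, of size $p^{i(E/F)}+1$. Lemire, Min\'a\v{c} and Swallow solved it for $n=1$ \cite{LMS}, and in characteristic $p$ the answer is always a permutation module \cite{BLMS}. The best result for general $m$ and $n$ is due to Lemire, Min\'a\v{c}, Schultz and Swallow \cite{LMSS}. For odd $p$ they showed that each block has size $p^n$ or size at most $2p^{n-1}$, and they decomposed $k_mE$ when $E/F$ is embeddable. They left open the non-embeddable case and the prime $2$. We settle both.

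\begin{maintheorem}
Let $E/F$ be cyclic of degree $p^n$ and let $i=i(E/F)$.
\begin{itemize}
\item Up to free summands, $k_mE$ is the sum of an explicit permutation module and an explicit module $X_m$. The latter is built from the cokernels of the norm from $E_{i+1}$ to $E_i$ on $k_m$ and on $k_{m-1}$, joined by multiplication by $\{z\}$.
\item The size of each block of $k_mE$ is a power of $p$ or is at most $2p^i$.
\item For each $m\geq2$, every block of size at most $2p^{n-1}$ occurs for some $E/F$.
\end{itemize}
\end{maintheorem}

One step of the proof has a counterpart in equivariant homotopy theory. Yarnall \cite{Y} built the slice tower of an integer suspension of $H\underline{\Z}$ by exchanging one irreducible summand of a representation for another at each stage. As she shows using \cite{HHR}, the fiber of each exchange is a suspended Eilenberg--MacLane spectrum. We apply the same exchanges to the motivic complexes of $E$, of which $\underline{\Z}$ is the case of weight zero. The fibers are again concentrated in one degree, and this forces each motivic complex to be a permutation module in the stable module category. That conclusion is an analogue for complexes of a theorem of Endo and Miyata on lattices \cite{EM}; see also \cite{TW}.

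Section 2 collects what we need about complexes of $G$-modules. Section 3 defines the summands and gives two fiber sequences. Section 4 contains the precise statement of the Main Theorem, its proof, its extension to fields without roots of unity, and some examples. Two theorems stated in Section 3 are proved in Section 5.

\section{Background: Complexes of $G$-Modules}

Complexes are graded homologically, and $\Cb$ denotes $C/p$. For a complex $C$ of $G$-modules and a subgroup $A$, we write $C^A$ for the termwise fixed points, and $C^{hA}$ and $C_{hA}$ for the derived fixed points and orbits. The Tate group $\Hh^r(A,C)$ is $H_{-r}$ of the cone of the norm $C_{hA}\to C^{hA}$. It is killed by $|A|$, and it is $2$-periodic in $r$ because $A$ is cyclic.

The \emph{stable category} is the category of all $\Fp G$-modules modulo the maps that factor through free modules. It receives an exact functor from the bounded derived category, compatible with tensor products and with restriction to subgroups. The stable maps $\Fp[-r]\to Y$ form the group $\Hh^r(G,Y)$. See \cite{Bu,Ri}; finite generation plays no role here. The classification of modules by blocks gives the following.
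\begin{itemize}
\item[(S1)] Two modules are stably isomorphic if and only if $V_\ell$ has the same multiplicity in both for every $\ell<p^n$.
\item[(S2)] An object $Y$ is stably zero if and only if $\Hh^*(G,Y)=0$.
\item[(S3)] There is a stable isomorphism $\Fp[-1]\cong\Fp[1]$.
\end{itemize}

\begin{definition}
A \emph{descent complex} is a complex $C$ of torsion-free $\Z G$-modules, zero in negative degrees, such that $\Cb$ has bounded homology and
\[C^A/p\longrightarrow\Cb^{hA}\]
is an isomorphism on $H_r$ for all $r\geq0$ and all subgroups $A$.
\end{definition}

\begin{example}
Any direct sum of lattices $\Z G_j$, placed in degree $0$, is a descent complex. If $C$ is a descent complex, then so are $C\otimes\Z_p$ and the direct summands of $C$.
\end{example}

\begin{lemma}\label{descent}
Let $C$ be a descent complex and $A$ a subgroup. The cone of $C^A\to C^{hA}$ has homology only in degrees $\leq-2$. Moreover $\Hh^{r}(A,C)=0$ for odd $r$, and $\Hh^0(A,C)$ is the cokernel of the norm $H_0(C)\to H_0(C^A)$.
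\end{lemma}

\begin{proof}
Call the cone $D$. The norm factors as $C_{hA}\to C^A\to C^{hA}$. Both the first map and the composite become quasi-isomorphisms when $p$ is inverted, so $H_*(D)$ is $p$-primary torsion. By hypothesis, and since $H_{-1}(C^A/p)=0$, we have $H_r(D\otimes^L\Fp)=0$ for $r\geq0$. Thus $H_r(D)$ has no $p$-torsion for $r\geq-1$, and so it is zero.

It follows that $H_0(C^{hA})=H_0(C^A)$ and $H_{-1}(C^{hA})=0$. Since $C_{hA}$ has no homology in negative degrees, we obtain the formula for $\Hh^0$ and the vanishing of $\Hh^1$. Periodicity gives the other odd degrees.
\end{proof}

Let $C(m)$ be the Suslin--Voevodsky complex $C_*\Z_{tr}(\mathbb{G}_m^{\wedge m})$ evaluated on $E$, so that $H_rC(m)=H^{m-r}(E,\Z(m))$. It is a complex of free abelian groups in degrees $\geq0$, with an action of $G$. We use two facts about it.
\begin{itemize}
\item[(M1)] The complex $C(m)^{H_j}$ is the corresponding complex for $E_j$, and its $H_0$ is $K_mE_j$. Summing over cosets induces the norm of Milnor $K$-theory. There are equivariant products $C(a)\otimes C(b)\to C(a+b)$ inducing the product of symbols \cite[Lectures 3--6]{MVW}.
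\item[(M2)] The natural multiplicative map $C(m)^{H_j}/p\to R\Gamma(E_j,\mu_p^{\otimes m})[m]$ is an isomorphism on $H_r$ for $r\geq0$. This is the Beilinson--Lichtenbaum form of the Rost--Voevodsky theorem \cite{V,HW}.
\end{itemize}

\begin{lemma}
Each $C(m)$ is a descent complex.
\end{lemma}

\begin{proof}
By (M2), $\Cb(m)$ has homology only in degrees $0,\dots,m$, and the cone of $\Cb(m)\to R\Gamma(E,\mu_p^{\otimes m})[m]$ has homology only in negative degrees. The latter property is preserved by $(-)^{hA}$. Hence $\Cb(m)^{hA}\to R\Gamma(E^A,\mu_p^{\otimes m})[m]$ is an isomorphism on $H_r$ for $r\geq0$. Now apply (M2) to $E^A$.
\end{proof}

\section{Decomposition Objects}

By (S1), it is enough to identify $k_mE$ in the stable category and to count its free summands. We will express it as the cone of a map between two motivic complexes, and replace each of these by a permutation module.

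\subsection{Summands}

\begin{definition}\label{def P}
Let $C$ be a descent complex and $M=H_0(C^G)$. Let $N_j\subseteq M$ be the image of the norm from $H_0(C^{H_j})$, so that $M=N_0\supseteq\dots\supseteq N_n$. For $0\leq j<n$ set
\[d_j(C)=\dim_{\Fp}\frac{N_j+pM}{N_{j+1}+pM},\qquad\text{and let}\qquad P(C)=\bigoplus_{0\leq j<n}V_{p^j}^{\oplus d_j(C)}.\]
When $C=C(m)$ we write $P_m$ for $P(C)$ and $d_j(m)$ for $d_j(C)$. Thus
\[d_j(m)=\dim_{\Fp}\big(N_{E_j/F}k_mE_j\big/N_{E_{j+1}/F}k_mE_{j+1}\big).\]
\end{definition}

The next theorem is proved in Section 5.

\begin{restatable}{theorem}{Model}\label{model}
If $C$ is a descent complex, then $\Cb$ is stably isomorphic to $P(C)$.
\end{restatable}

The remaining summand exists only when $E/F$ is not embeddable.

\begin{definition}\label{def X}
Suppose that $i=i(E/F)\geq0$, and fix $z$ as in \eqref{eq z}. Let
\[\kappa_m=k_mE_i\big/N_{E_{i+1}/E_i}k_mE_{i+1}.\]
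For $m\geq1$, let $X_m$ be the vector space $\kappa_m\oplus\kappa_{m-1}$ with the action
\[\sigma(y,x)=\big(\sigma y+\{z\}\cdot\sigma x,\ \sigma x\big).\]
If $i(E/F)=-\infty$, let $X_m=0$.
\end{definition}

Multiplication by $\{z\}$ is well defined by the projection formula. With $q=p^i$ we have $t^q=\sigma^q-1$, and so
\begin{equation}\label{eq tq}
t^q(y,x)=\big(\{N_{E_i/F}z\}\cdot x,\ 0\big).
\end{equation}
Hence $t^{2q}X_m=0$, and in particular $X_m$ is a $G$-module. The following theorem, also proved in Section 5, shows that the exponent $2q$ cannot be lowered.

\begin{restatable}{theorem}{Realize}\label{realize}
Let $m\geq2$, $0\leq i<n$ and $1\leq\ell\leq p^n$. Suppose that $2p^{i-1}\leq\ell\leq2p^i$, or that $\ell$ is a power of $p$. Then there is a cyclic extension $E/F$ of degree $p^n$, with $\xi\in F$ and $i(E/F)=i$, such that $V_\ell$ is a direct summand of $k_mE$.
\end{restatable}

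\subsection{Fiber Sequences}

For $0\leq j\leq n$ let $S_j$ be the complex
\[\Z G_j\xrightarrow{\ t\ }\Z G_j\longrightarrow\Z\]
in degrees $2,1,0$, where the last map is the augmentation. This is the reduced cellular complex of the representation sphere on which $\sigma$ rotates through $2\pi/p^j$. Its only homology is a copy of $\Z$ in degree $2$, generated by the sum of all cosets.

For $j<n$, the \emph{exchange map} $S_j\to S_{j+1}$ is multiplication by $p$ in degree $0$. In degrees $1$ and $2$ it sends a coset of $H_j$ to the sum of the cosets of $H_{j+1}$ that it contains. It is a quasi-isomorphism. Its cone $B_j$ is therefore an exact complex in degrees $0,\dots,3$, whose terms are finite sums of lattices $\Z G_l$. For any $C$ we have a fiber sequence
\begin{equation}\label{eq exchange}
(S_j\otimes C)^G\longrightarrow(S_{j+1}\otimes C)^G\longrightarrow(B_j\otimes C)^G.
\end{equation}
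For $C=\Z$ this is one of the sequences of \cite[Section 3.2]{Y}, evaluated at $G/G$. The property that makes them useful there holds for every descent complex.

\begin{lemma}\label{exchange}
Let $C$ be a descent complex and $0\leq j<n$. Then $(B_j\otimes C)^G$ has homology only in degree $0$. Consequently, if $x\in M$ and $px\in N_{j+1}$, then $x\in N_j$.
\end{lemma}

\begin{proof}
The complex is zero in negative degrees, so we need only bound it from above. Let $D(Y)$ be the cone of $Y^G\to Y^{hG}$. Then $D(\Z G_l\otimes C)$ is the cone of $C^{H_l}\to C^{hH_l}$, which has homology in degrees $\leq-2$ by Lemma \ref{descent}. Filtering by the terms of $B_j$ shows that $D(B_j\otimes C)$ has homology in degrees $\leq1$. But $B_j$ is contractible as a complex of abelian groups, so $(B_j\otimes C)^{hG}$ is acyclic. Hence $(B_j\otimes C)^G\simeq D(B_j\otimes C)[-1]$ has homology in degrees $\leq0$.

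Under $(\Z G_j\otimes C)^G\cong C^{H_j}$ the augmentation becomes the norm, so $H_0$ of $(S_j\otimes C)^G$ is $M/N_j$. The long exact sequence of \eqref{eq exchange} now shows that $p\colon M/N_j\to M/N_{j+1}$ is injective.
\end{proof}

Our second sequence is a standard consequence of (M2). Choose a class $\tau\in H_1(C(1)^G/p)$ whose Bockstein is $\xi\in H_0(C(1)^G)=F^\times$. It defines an equivariant map $\tau\colon\Fp[1]\to\Cb(1)$.

\begin{lemma}\label{bott}
For $m\geq1$, multiplication by $\tau$ gives a fiber sequence
\[\Cb(m-1)[1]\xrightarrow{\ \tau\ }\Cb(m)\longrightarrow k_mE\]
in the bounded derived category of $\Fp G$-modules.
\end{lemma}

\begin{proof}
Under (M2), $\tau$ is a generator of $H^0(F,\mu_p)$. For $r\geq1$ the map on $H_r$ is therefore the isomorphism $H^{m-r}(E,\mu_p^{\otimes(m-1)})\to H^{m-r}(E,\mu_p^{\otimes m})$. The source has no homology in degrees $\leq 0$, and $H_0\Cb(m)=k_mE$.
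\end{proof}

\section{Main Result and Discussion}

We can now give the full decomposition.

\begin{maintheorem}
Let $E/F$ be cyclic of degree $p^n$ with $\xi\in F$. Let $i=i(E/F)$ and $m\geq1$.
\begin{enumerate}
\item For $\ell<p^n$, the multiplicity of $V_\ell$ in $k_mE$ equals its multiplicity in
\[X_m\ \oplus\bigoplus_{0\leq j<n,\ j>i}V_{p^j}^{\oplus(d_j(m)+d_j(m-1))}.\]
The multiplicity of $V_{p^n}$ is the dimension of the image of $N_{E/F}k_mE$ in $k_mE$.
\item The size of each block of $k_mE$ is a power of $p$ or is at most $2p^i$.
\item Fix $m\geq2$ and $1\leq\ell\leq p^n$. Then $V_\ell$ is a summand of $k_mE$ for some such extension if and only if $\ell\leq2p^{n-1}$ or $\ell=p^n$.
\end{enumerate}
\end{maintheorem}

\begin{proof}
Part (2) follows from (1) and \eqref{eq tq}, and part (3) follows from (2) and Theorem \ref{realize}. The number of free summands of $k_mE$ is the dimension of $t^{p^n-1}k_mE$, and $t^{p^n-1}$ is the norm followed by restriction. By (S1), it remains to identify $k_mE$ in the stable category. Fix stable isomorphisms $\phi_m\colon P_m\to\Cb(m)$ as in Theorem \ref{model}.

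By Lemma \ref{descent}, the Bockstein
\[\beta\colon\Hh^{-1}(G,\Cb(1))\longrightarrow\Hh^0(G,C(1))=F^\times/N_{E/F}E^\times\]
is injective. It takes the stable class of $\tau$ to the class of $\xi$. If $i=-\infty$, then $\tau$ is stably zero. Lemma \ref{bott} and (S3) then give $k_mE\cong P_m\oplus P_{m-1}$ stably, as required. From now on let $i\geq0$ and $q=p^i$.

\underline{Step 1}: We factor $\tau$. A representative of $z$ in the degree $0$ term of $C(1)^{H_i}$ defines a chain map $z\colon\Z G_i\to C(1)$. The group $\Hh^0(G,\Z G_i)\cong\Z/p^{n-i}$ is generated by the sum of all cosets, which is sent to $N_{E_i/F}z$. Let $\epsilon\in\Hh^{-1}(G,\Fp G_i)$ be a class whose Bockstein is $p^{n-i-1}$ times this generator. Then $\epsilon\neq0$, and $\beta(z\epsilon)=\beta(\tau)$ by \eqref{eq z}. Hence $\tau=z\epsilon$ stably.

By (S3), $\epsilon$ becomes a nonzero element of $\Ext^1_{\Fp G}(\Fp,\Fp G_i)$, which is one-dimensional by Shapiro's lemma. After rescaling the isomorphism in (S3), we may assume that $\epsilon$ is the class of
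\[0\to\Fp G_i\to U\to\Fp\to0,\qquad U=\Fp G_i\oplus\Fp v,\qquad\sigma v=v+1.\]
Indeed $U\cong V_{q+1}$, so this extension does not split.

\underline{Step 2}: We compute the cone of multiplication by $\tau$. The stable map
\[\Fp G_i\otimes P_{m-1}\xrightarrow{z\otimes\phi_{m-1}}\Cb(1)\otimes\Cb(m-1)\longrightarrow\Cb(m)\xrightarrow{\phi_m^{-1}}P_m\]
is represented by a module homomorphism $\nu$. By Lemma \ref{bott} and Step 1, $k_mE$ is stably the cone of $\nu\circ(\epsilon\otimes1)\colon P_{m-1}[-1]\to P_m$. This cone is the extension
\[0\to P_m\to\widetilde X\to P_{m-1}\to0\]
obtained by pushing out $U\otimes P_{m-1}$ along $\nu$. Explicitly, $\widetilde X=P_m\oplus P_{m-1}$ with
\[\sigma(y,x)=(\sigma y+\theta\sigma x,\ \sigma x),\qquad\text{where }\theta(x)=\nu(1\otimes x).\]
The map $\theta$ is $H_i$-linear. As a stable map of $H_i$-modules it corresponds, under $\phi_{m-1}$ and $\phi_m$, to multiplication by $z$.

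\underline{Step 3}: We split off the large permutation blocks. Write $P_m=P_m'\oplus P_m''$, where $P_m'$ collects the blocks $V_{p^j}$ with $j\leq i$ and $P''_m$ collects those with $j>i$. Each $P''_m$ is induced from $H_{i+1}$. By Shapiro's lemma, restriction to $H_{i+1}$ is injective on $\Ext^1(P''_{m-1},-)$ and on $\Ext^1(-,P_m'')$. Since $pq\geq q+1$, the group $H_{i+1}$ acts trivially on $U$, so the class of $\widetilde X$ restricts to zero. Three of its four components therefore vanish, and
\[\widetilde X\cong X'\oplus P_m''\oplus P_{m-1}''.\]
Here $X'=P_m'\oplus P_{m-1}'$ has the action above, with $\theta$ replaced by its component $\theta'\colon P_{m-1}'\to P_m'$.

\underline{Step 4}: We identify $X'$. For an object $Y$ of the stable category, consider the $G_i$-module
\[b(Y)=\operatorname{coker}\big(\operatorname{cor}\colon\Hh^0(H_{i+1},Y)\to\Hh^0(H_i,Y)\big).\]
As a vector space it is functorial for stable maps of $H_i$-modules. The group $H_i$ acts trivially on $P_m'$, and $P_m''$ is induced from $H_{i+1}$. Hence $b(P_m)=P_m'$ and $b(\theta)=\theta'$. On the other hand, Lemma \ref{descent} gives $\Hh^0(A,\Cb(m))=\Hh^0(A,C(m))/p$ for every subgroup $A$, so that $b(\Cb(m))=\kappa_m$ by (M1). Thus $b(\phi_m)$ is a $G$-isomorphism $P_m'\cong\kappa_m$, and these isomorphisms carry $\theta'$ to multiplication by $\{z\}$. We conclude that $X'\cong X_m$.
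\end{proof}

Step 4 shows in passing that $\kappa_m$ is a permutation module. For odd $p$, the corresponding statement for the cokernel of the norm from $E$ to $E_{n-1}$ is in \cite[Section 3]{LMSS}.

The hypothesis on roots of unity can be removed. In view of \cite{BLMS}, let $F$ be any field of characteristic different from $p$. Put $F'=F(\xi)$, $E'=E(\xi)$ and $\Delta=\Gal(F'/F)$, so that $\Gal(E'/F)=G\times\Delta$. Let $\omega\colon\Delta\to\Z_p^\times$ be the Teichm\"uller character, and let a superscript $[r]$ denote the $\omega^r$-eigenspace. Then $H^m(E,\mu_p^{\otimes(m-r)})\cong(k_mE')^{[r]}$, and the case $r=0$ is $k_mE$.

Form $i$, $z$ and $\kappa_m$ for $E'/F'$, and replace $z$ by its component in $(E_i'^\times\otimes\Z_p)^{[1]}$. Let $d_j^{[r]}(m)$ be the dimension of the $\omega^r$-eigenspace of the quotient that defines $d_j(m)$ for $E'/F'$.

\begin{proposition}
The $G$-module $H^m(E,\mu_p^{\otimes(m-r)})$ is stably isomorphic to
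\[\big(\kappa_m^{[r]}\oplus\kappa_{m-1}^{[r-1]}\big)\ \oplus\bigoplus_{0\leq j<n,\ j>i}V_{p^j}^{\oplus(d_j^{[r]}(m)+d_j^{[r-1]}(m-1))}.\]
The first summand has the action of Definition \ref{def X}, and it is omitted if $i=-\infty$.
\end{proposition}

\begin{proof}
Form $C(m)$ for $E'$. Its summands $(C(m)\otimes\Z_p)^{[r]}$ are descent complexes, and products add the superscripts. Both $\xi$ and $\tau$ lie in $\omega$-eigenspaces. Hence \eqref{eq z} still holds for the new $z$, and Lemma \ref{bott} gives a fiber sequence
\[\Cb(m-1)^{[r-1]}[1]\longrightarrow\Cb(m)^{[r]}\longrightarrow(k_mE')^{[r]}.\]
The proof of part (1) now applies to the summands of $C(1)$, $C(m-1)$ and $C(m)$ with superscripts $[1]$, $[r-1]$ and $[r]$.
\end{proof}

\begin{example}
Let $n=1$ and $i=0$, so that we may take $z=\xi$. The group acts trivially on $\kappa_m=k_mF/N_{E/F}k_mE$. Thus $X_m$ is a sum of copies of $V_1$ and $V_2$, and the number of copies of $V_2$ is the rank of $\{\xi\}\colon\kappa_{m-1}\to\kappa_m$. For odd $p$ this is the invariant $\Upsilon_2$ of \cite[Theorem 1]{LMS}. For $p=2$ the block $V_2$ is free, and it need not appear in $k_mE$. For instance, $\mathbb{C}/\mathbb{R}$ has $X_m=V_2$ and $k_m\mathbb{C}=0$. This is why part (1) counts free summands separately.
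\end{example}

\begin{example}
Let $p=5$ and $n=2$. The blocks that occur in $k_1E$, as $E/F$ varies, have sizes $1,2,5,6,25$ by \cite{MSS}. For $m\geq2$, the blocks that occur in $k_mE$ have sizes
\[1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 7,\ 8,\ 9,\ 10,\ 25.\]
The sizes $3,4,6,7,8,9,10$ require $i(E/F)=1$.
\end{example}

The difference between $m=1$ and $m\geq2$ is visible in \eqref{eq tq}. The multiplicity of $V_{q+s}$ in $X_m$ is the multiplicity of $V_s$ in $\{N_{E_i/F}z\}\cdot\kappa_{m-1}$. For $m=1$ this space has dimension at most one, which accounts for the single exceptional block of \cite{MSS}. For $m\geq2$ it can contain any block of size at most $q$. We note that part (3) concerns one block at a time. We do not determine which lists of multiplicities occur together.

\section{Verification of Summands}

It remains to prove Theorems \ref{model} and \ref{realize}. For the second we need some lattices and fields.

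\subsection{Preliminaries}

Fix $0\leq i<n$. Put $q=p^i$ and $h=p^{n-i}$, and let $\zeta$ be a primitive $h$th root of unity. Let $Q=G_i$, let $Z=\langle\rho\rangle$ have order $p$, and let $\Gamma=Q\times Z$. If $i\geq1$, put $q'=q/p$ and let $Q'=\langle\sigma^{q'}\rangle\subseteq Q$. We write $N_A$ for the sum of the elements of a group $A$. The construction in the next lemma is a coflasque resolution in the sense of \cite{CTS}.

\begin{lemma}\label{lattice}
For each $1\leq s\leq q$ there is a $\Gamma$-lattice $\Lambda$ with $H^1(A,\Lambda)=0$ for all subgroups $A$, and a surjective $Q$-map $\psi\colon\Lambda^Z\to V_s$ with kernel $N_Z\Lambda$. If $i\geq1$ and $q'<s\leq q-q'$, we may also arrange the following.
\begin{enumerate}
\item $\Lambda^Z=\Z Q\cdot e\oplus\Lambda'$, where $\Z Q\cdot e$ is free, $\psi(e)=1$, and $Q'$ acts trivially on $\Lambda'$.
\item Some $f\in\Lambda'$ has $\psi(f)=t^{s-q'}$.
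\item $N_{Q'}e\in N_Z(\Lambda^{Q'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{O}=\Z[\eta]$, where $\eta$ is a primitive $p$th root of unity. We first choose a monic divisor $g$ of $x^q-1$ in $\mathcal{O}[x]$ of degree $s$. If $q=1$, take $g=x-1$. Otherwise write $s=cq'+s_0$ with $0\leq c\leq p-1$ and $1\leq s_0\leq q'$. By induction there is a monic divisor $g_0$ of $x^{q'}-1$ of degree $s_0$, and we take
\[g=g_0\prod_{j=1}^{c}(x^{q'}-\eta^j).\]
Let $W=\mathcal{O}[x]/(g)$, with $\sigma$ acting as $x$ and $\rho$ as $\eta$. Then $W^Z=0$ and $W_Z=W/(\eta-1)=V_s$. Let
\[\Pi=\Z\Gamma\oplus\bigoplus_A\Z[\Gamma/A]\otimes W^A,\]
where $A$ runs over the nontrivial subgroups with $A\cap Z=1$, and $\Gamma$ acts only on the first tensor factor. Map $\Pi$ to $W$ by $1\mapsto1$ and $aA\otimes w\mapsto aw$, and let $\Lambda$ be the kernel. Every subgroup $A$ either contains $Z$ or meets it trivially, so $\Pi^A\to W^A$ is always onto. Since $\Pi$ is a permutation lattice, $H^1(A,\Lambda)=0$.

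Because $W^Z=0$ we have $\Lambda^Z=\Pi^Z$. Because $\Pi$ is free over $Z$, the map $N_Z\colon\Pi_Z\to\Pi^Z$ is an isomorphism. Define $\psi$ to be its inverse followed by $\Pi_Z\to W_Z$. The kernel is $N_Z\Lambda$.

Now suppose that $q'<s\leq q-q'$, so that $1\leq c\leq p-2$. For (1), take $e=N_Z\in\Z\Gamma$, and let $\Lambda'$ be the $Z$-fixed part of the other summands of $\Pi$. Each group $AZ$ contains $Q'$, so $Q'$ acts trivially on $\Lambda'$.

For (2), the element $w=g/(x^{q'}-\eta)$ of $W$ is fixed by $A=\langle\sigma^{q'}\rho^{-1}\rangle$ and reduces to $t^{s-q'}$. Take $f=N_Z(A\otimes w)$.

For (3), let $w'=\prod_{j=1}^{p-2}(x^{q'}-\eta^j)\in W$. It is fixed by $Q'$, since $g$ divides $(x^{q'}-1)w'$. The image of $N_{Q'}\in\Z\Gamma$ in $W$ is $(x^{q'}-\eta^{-1})w'=(1-\rho^{-1})w'$. Lift $w'$ to $\tilde w\in\Pi^{Q'}$. Then $N_{Q'}-(1-\rho^{-1})\tilde w$ lies in $\Lambda^{Q'}$, and $N_Z$ sends it to $N_{Q'}e$.
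\end{proof}

\begin{definition}
A field $L'$ of characteristic zero with a faithful action of $\Gamma$ is \emph{admissible} if the following hold, where $L=L'^Z$ and $L_0=L'^\Gamma$. The field $L_0$ contains $\zeta$. The field $L'$ contains a $p$th root of $\zeta$ that is fixed by $Q$ and moved by $Z$. Finally, $\zeta=N_{L/L_0}\gamma$ for some $\gamma\in L$.
\end{definition}

One example is $\mathbb{Q}(\zeta^{1/p})(\gamma_1,\dots,\gamma_q)$, subject only to $\gamma_1\cdots\gamma_q=\zeta$. Here $Q$ permutes the $\gamma_j$ cyclically and $Z$ acts as $\Gal(\mathbb{Q}(\zeta^{1/p})/\mathbb{Q}(\zeta))$. Any $\Gamma$-equivariant extension of an admissible field is admissible. The next proof uses the reduced norm varieties of Merkurjev and Suslin, iterated in the manner of Merkurjev.

\begin{lemma}\label{field}
Let $\Lambda$ be a $\Gamma$-lattice with $H^1(A,\Lambda)=0$ for all $A$. There is an admissible field $L'$ such that $\Lambda$ is a direct summand of the $\Gamma$-module $L'^\times$ and $k_3L_0=0$.
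\end{lemma}

\begin{proof}
Suppose that $\Gamma$ acts on a unique factorization domain $\mathcal{R}$ with fraction field $\mathcal{K}$. Then $\mathcal{K}^\times/\mathcal{R}^\times$ is a direct sum of lattices $\Z[\Gamma/A]$, and $\Ext^1_{\Z\Gamma}(\Z[\Gamma/A],\Lambda)=H^1(A,\Lambda)=0$. So every $\Gamma$-map $\mathcal{R}^\times\to\Lambda$ extends to $\mathcal{K}^\times$.

Apply this first to the group algebra of $\Lambda$ over an admissible field, with the diagonal action. We obtain an admissible field $K$ with an equivariant inclusion $\Lambda\subset K^\times$ and an equivariant retraction $K^\times\to\Lambda$.

Let $a,b,c$ be nonzero elements of $K^\Gamma$. Let $Y$ be the variety of elements of reduced norm $c$ in the symbol algebra $(a,b)$ of degree $p$. The symbol $\{a,b,c\}$ vanishes in $k_3$ of $K^\Gamma(Y)$ \cite[Section 12]{MS}. Over an algebraic closure $Y$ becomes $SL_p$, which has only constant units and trivial Picard group. By Hilbert's Theorem 90, $Y_K$ has the same two properties. So $K[Y]$ is a unique factorization domain with unit group $K^\times$, and the retraction extends to $K(Y)^\times$.

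By transfinite induction, taking unions at limit ordinals, we can kill all symbols from $K^\Gamma$ while extending the retraction. Repeat this countably many times, and let $L'$ be the union.
\end{proof}

\subsection{Summand Results}

We begin with Theorem \ref{model}, where the exchange maps do their work.

\Model*

\begin{proof}
We use the notation of Definition \ref{def P}. For each $j<n$, choose elements $x_{j,\alpha}$ in the degree $0$ term of $C^{H_j}$ whose norms $y_{j,\alpha}\in N_j$ give a basis of $(N_j+pM)/(N_{j+1}+pM)$. They define a chain map
\[\phi\colon\widetilde P=\bigoplus_{j,\alpha}\Z G_j\longrightarrow C,\]
and $\widetilde P/p=P(C)$. By Lemma \ref{descent}, the map induced on $\Hh^0(G,-)$ is
\[\bigoplus_{j,\alpha}\Z/p^{n-j}\longrightarrow M/N_n,\]
and it sends the generators to the $y_{j,\alpha}$. It is onto, because the $y_{j,\alpha}$ span $M/(N_n+pM)$ and $M/N_n$ is killed by $p^n$.

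If it were not injective, its kernel would contain an element of order $p$. This gives a relation
\[\sum_{l,\alpha}c_{l,\alpha}\,p^{n-l-1}y_{l,\alpha}\in N_n\]
with $0\leq c_{l,\alpha}<p$, not all zero. Let $j$ be the largest index $l$ with a nonzero coefficient, and put $w=\sum_{l\leq j}\sum_\alpha c_{l,\alpha}p^{j-l}y_{l,\alpha}$. Then $p^{n-j-1}w\in N_n$. Applying Lemma \ref{exchange} repeatedly gives $w\in N_{j+1}$. Hence $\sum_\alpha c_{j,\alpha}y_{j,\alpha}\in N_{j+1}+pM$, which contradicts the choice of the $y_{j,\alpha}$.

The odd Tate groups of $\widetilde P$ and $C$ vanish, so by periodicity $\phi$ is an isomorphism on all of $\Hh^*(G,-)$. The same is then true of its reduction modulo $p$. By (S2), that reduction is a stable isomorphism.
\end{proof}

We turn to Theorem \ref{realize}. Its proof uses part (1) of the Main Theorem, which did not depend on it.

\Realize*

\begin{proof}
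We first construct an extension for each $1\leq s\leq q$. Take $\Lambda$ from Lemma \ref{lattice} and $L'$ from Lemma \ref{field}. Let $E=L((\varpi))$, and extend the action of $\sigma$ on $L$ by $\sigma\varpi=\gamma\varpi$. Then $\sigma^q$ fixes $L$ and multiplies $\varpi$ by $\zeta$, so $\sigma$ has order $p^n$. Let $F$ be its fixed field and let $\xi=\zeta^{h/p}$.

Taking $z=\gamma$ in \eqref{eq z} shows that $i(E/F)\leq i$. If the inequality were strict, then $\xi$ would lie in $N_{E/F}E^\times\cdot F^{\times h}$, which is contained in $N_{E/E_i}E^\times$. Comparing constant terms, $\xi$ would be an $h$th power in $L$. This is impossible, since $L$ contains no root of unity of order $ph$. So $i(E/F)=i$.

Let $J=k_2E$. The residue map gives an exact sequence of $G$-modules \cite[Chapter 7]{GS}
\[0\to k_2L\to J\xrightarrow{\ \partial\ }k_1L\to0,\qquad\partial\{\varpi,x\}=x.\]
Define $\Theta\colon k_1L\to k_2L$ by $\Theta x=\{\zeta,x\}$. Since $t^q=\sigma^q-1$, we have
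\begin{equation}\label{eq Theta}
t^q=\Theta\partial\quad\text{on }J.
\end{equation}
The kernel of $\Theta$ consists of the norms from $L'=L(\zeta^{1/p})$ \cite[Section 2.1]{LMSS}. We write $L^\times$ additively, and let $R\colon k_1L\to\Lambda^Z/p$ be induced by the retraction. Then $\Theta x=0$ implies $\psi Rx=0$, and the converse holds for $x\in\Lambda^Z$. We now treat $m=2$ in two cases.

\underline{Case 1}: $q<\ell\leq2q$. Take $s=\ell-q$. By \eqref{eq Theta}, $t^qJ\cong L^\times/N_{L'/L}L'^\times$. This has $\Lambda^Z/N_Z\Lambda=V_s$ as a direct summand. Since $t^qV_a\cong V_{a-q}$ for $a>q$, the module $J$ has a block $V_{q+s}$.

\underline{Case 2}: $i\geq1$ and $2q'\leq\ell<q$. Take $s=q+q'-\ell$, so that $q'<s\leq q-q'$. Let $e,f\in L^\times$ be as in Lemma \ref{lattice}, and put $\tilde e=\{\varpi,e\}$ and $\tilde f=\{\varpi,f\}$. We will find $w\in J$ with $t^\ell w=0$ and $t^{\ell-1}w\notin t^\ell J$. No such element exists in a sum of blocks of sizes other than $\ell$, so this will finish the case.

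First we show that $\Theta e\in t^{q'}k_2L$. Since $H^3(L_0,\Fp)=0$, the functor $H^3(L_0,-)$ vanishes on finite $\Fp Q$-modules, and so $H^2(L_0,-)$ is right exact on them. Apply it to
\[\Fp Q\xrightarrow{\ t^{q'}\ }\Fp Q\longrightarrow\Fp[Q/Q']\longrightarrow0.\]
By Shapiro's lemma, $t^{q'}k_2L$ is the kernel of the norm $k_2L\to k_2(L^{Q'})$. The norm of $\Theta e$ is $\{\zeta,N_{Q'}e\}$. This is zero, because $N_{Q'}e$ is a norm from $L'^{Q'}=L^{Q'}(\zeta^{1/p})$ by Lemma \ref{lattice}(3).

Now let $u=\tilde f-t^{s-q'}\tilde e$. We have $t^{q'}\tilde f\in k_2L$, since $Q'$ fixes $f$. As $q-s\geq q'$, it follows that
\[t^\ell u=t^{q-s}(t^{q'}\tilde f)-\Theta e\ \in\ t^{q'}k_2L.\]
Also $t^qu=\Theta(f-t^{s-q'}e)=0$, by Lemma \ref{lattice}(2). The extension $L/L_0$ is embeddable, because $\zeta$ is a norm. So $k_2L$ is a permutation $\Fp Q$-module by part (1) of the Main Theorem, and $t^{q'}k_2L$ lies in a free summand. An element of a free $\Fp Q$-module that is killed by $t^{q-\ell}$ is divisible by $t^\ell$. Hence $t^\ell u=t^\ell y$ for some $y\in k_2L$. Put $w=u-y$, so that $t^\ell w=0$.

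Suppose that $t^{\ell-1}w\in t^\ell J$. Since $s>q'$, we then have
\[t^{\ell-1}(\tilde f-y)=t^\ell w'\]
for some $w'\in J$. Applying $\partial$ and using $\ell-1\geq q'$ gives $t^\ell\partial w'=0$. Multiplying instead by $t^s$ and using \eqref{eq Theta} gives $\Theta(t^{q'-1}f)=\Theta(t^{q'}\partial w')$. Therefore
\[t^{s-1}=\psi(t^{q'-1}f)=\psi(t^{q'}R\partial w')\quad\text{in }V_s.\]
But $R\partial w'$ is killed by $t^\ell$, so it lies in $t^{q-\ell}\Fp Q\cdot e\oplus\Lambda'/p$. As $t^{q'}$ kills $\Lambda'/p$ and $q-\ell+q'=s$, the element $t^{q'}R\partial w'$ lies in $t^s\Fp Q\cdot e$. This is killed by $\psi$, while $t^{s-1}\neq0$ in $V_s$. We have reached a contradiction, so $w$ has the required properties.

It remains to treat the powers of $p$ and the degrees $m>2$. Replace $E/F$ by $E(T)/F(T)$. This does not change $i(E/F)$, because taking leading coefficients is an equivariant retraction $E(T)^\times\to E^\times$. Milnor's exact sequence \cite[Chapter 7]{GS}, split by specialization at $T=0$, gives an isomorphism of $G$-modules
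\[k_mE(T)\cong k_mE\oplus\bigoplus_{\mathfrak p}k_{m-1}(E[T]/\mathfrak p),\]
where $\mathfrak p$ runs over the maximal ideals of $E[T]$. If $a$ generates $E_j$ over $F$, the orbit of $(T-a)$ contributes the summand $\operatorname{Ind}_{H_j}^Gk_{m-1}E$. For $m=1$ this is $V_{p^j}$. For $j=0$ it is $k_{m-1}E$. So every $V_{p^j}$ occurs in degree $1$, and any block that occurs in degree $m-1$ also occurs in degree $m$, with the same value of $i(E/F)$. Together with Cases 1 and 2, this proves the theorem.
\end{proof}

\end{document}
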